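\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\e{\varepsilon}
\newcommand\KK{\mathbf{K}}
\newcommand\dd{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title[Exact thresholds in extrapolation]{Exact thresholds in Rubio de Francia's extrapolation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the constants in Rubio de Francia's extrapolation theorem. On a probability space with a tree, we find the number $K=K(p,q,c)$ with the following property: $L^q$ estimates, assumed for the weights of $A_q$ characteristic at most $\Lambda$, pass to all the spaces $L^p(w)$ with $[w]_{A_p}\leq c$ if and only if $\Lambda>K$. The proof combines a Bellman function with a minimax argument. We also identify the threshold in multilinear limited range extrapolation and, for unweighted conclusions, the threshold for the classical Muckenhoupt weights on the real line.
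\end{abstract}

\maketitle

\section{Introduction}
The extrapolation theorem, discovered by Rubio de Francia \cite{RdF} in the early eighties, is one of the organizing principles of weighted harmonic analysis. It asserts that an operator which is bounded on $L^q(W)$ for a single exponent $q$ and all $W\in A_q$ is bounded on $L^p(w)$ for all $1<p<\infty$ and all $w\in A_p$. The principle has since been carried over to off-diagonal, limited range and multilinear estimates, and to many scales of function spaces. An account of these developments can be found in \cite{CU,CMP}.

A natural problem, discussed for instance in \cite[Section 7]{CU}, is to find the optimal quantitative form of the theorem. Dragi\v cevi\'c, Grafakos, Pereyra and Petermichl \cite{DGPP} proved that an increasing bound $N([W]_{A_q})$ on $L^q(W)$ leads to a bound
$$ C\,N\big(C[w]_{A_p}^{\max\{1,(q-1)/(p-1)\}}\big)$$
on $L^p(w)$, and that the exponent cannot be lowered. Our goal is to determine the argument of $N$ itself. In other words, we ask exactly which $A_q$ weights have to be tested in order to reach the $A_p$ weights of a given characteristic. The answer also gives the precise range of exponents in the extrapolation from flat weights, studied by Boros, Pattakos and Volberg \cite{BPV}. For the most part we work in the following setting, taken from Melas \cite{Me}.

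\begin{definition}
A \emph{tree} on a nonatomic probability space $(X,\mu)$ is a family $\mathcal T=\bigcup_{n\geq 0}\mathcal T^n$ of measurable sets such that
\begin{itemize}
\item[(i)] $\mathcal T^0=\{X\}$, and $\mathcal T^{n+1}$ is obtained by partitioning each member of $\mathcal T^n$ into finitely many, and at least two, sets of positive measure;
\item[(ii)] $\max_{Q\in\mathcal T^n}\mu(Q)\to 0$ as $n\to\infty$.
\end{itemize}
\end{definition}

The model case is the family of dyadic subcubes of a unit cube. A weight is a measurable function which is positive and finite almost everywhere. We write $w(E)=\int_E w\dd\mu$, $\langle f\rangle_E=\mu(E)^{-1}\int_Ef\dd\mu$ and
$$[w]_{A_p}=\sup_{Q\in\mathcal T}\langle w\rangle_Q\langle w^{1-p'}\rangle_Q^{p-1}.$$

\smallskip

\emph{Linear case.} Fix distinct $p,q\in(1,\infty)$ and $c\geq1$. Suppose that two measurable functions $f$, $g$ satisfy
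\begin{equation}\label{hyp}
\|g\|_{L^q(W)}\leq\|f\|_{L^q(W)}\qquad\mbox{whenever }[W]_{A_q}\leq\Lambda.
\end{equation}
How large must $\Lambda$ be for this to imply an estimate in $L^p(w)$, uniformly over $[w]_{A_p}\leq c$? The quantitative proofs of extrapolation iterate the maximal operator $M$. In the form given by Duoandikoetxea \cite{Du} (see also \cite{BPV,Sa}), they work if
\begin{equation}\label{old}
\Lambda>c\,\|M\|_{L^p(w)}^{q-p}\quad(p<q),\qquad\quad
\Lambda>c^{\frac{q-1}{p-1}}\,\|M\|_{L^{p'}(w^{1-p'})}^{\frac{p-q}{p-1}}\quad(p>q).
\end{equation}
The best bounds for these norms of $M$ were found by Os\k ekowski \cite{Os}. It turns out that even with those bounds, the conditions \eqref{old} are never optimal.

To state the result, put
$$\Phi_p(\gamma)=\frac{1}{p\gamma\,\big(p'(1-\gamma)\big)^{p-1}},\qquad 0<\gamma<1.$$
This function decreases from $\infty$ to $1$ on $(0,1/p]$ and increases from $1$ to $\infty$ on $[1/p,1)$. Let $\gamma$ be the solution of $\Phi_p(\gamma)=c$ for which $1/p$ lies between $\gamma$ and $1/q$, and set
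$$K=K(p,q,c)=\Phi_q(\gamma).$$

\begin{theorem}\label{linthm}
Let $\mathcal T$ be an arbitrary tree.

{\rm(i)} If $\Lambda>K$, then \eqref{hyp} implies that for every $w$ with $[w]_{A_p}\leq c$,
\begin{equation}\label{lin}
\|g\|_{L^p(w)}\leq\Big(1-(K/\Lambda)^{p/|p-q|}\Big)^{-|1/p-1/q|}\|f\|_{L^p(w)}.
\end{equation}

{\rm(ii)} The threshold and the rate of blow-up in \eqref{lin} are the best possible. There is $C=C(p,q,c)$ such that for each $\Lambda\in(K,K+1]$ one can find a positive linear operator $T$ and a weight $w$ with $[w]_{A_p}\leq c$ satisfying
$$\sup_{[W]_{A_q}\leq\Lambda}\|T\|_{L^q(W)}\leq1,\qquad \|T\|_{L^p(w)}\geq C^{-1}(\Lambda-K)^{-|1/p-1/q|}.$$
In particular, if $\Lambda\leq K$, then \eqref{lin} does not hold with any finite constant.
\end{theorem}

For $p<q$, the theorem of \cite{Os} says that the supremum of $\|M\|_{L^p(w)}$ over $[w]_{A_p}\leq c$ is $1/(1-\gamma)$. Thus $K$ is smaller than the bound coming from \eqref{old} by the factor $p(p')^{p-1}/(q(q')^{q-1})$. For flat weights the gain changes the order of magnitude. Indeed, $K(p,2,1)=pp'/4$, so $L^2$ estimates for $[W]_{A_2}\leq\Lambda$ yield unweighted $L^p$ estimates, $p\neq2$, precisely when
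$$\Big|\frac1p-\frac12\Big|<\frac12\sqrt{1-\frac1\Lambda}.$$
As $\Lambda\to1$, this range has length of order $\sqrt{\Lambda-1}$, while \eqref{old} gives length of order $\Lambda-1$.

For unweighted conclusions we can also treat the classical weights on the line. Here $[W]_{A_q(\R)}$ is defined by the supremum over all bounded intervals, and the threshold is strictly larger than on a tree.

\begin{theorem}\label{linethm}
Let $p,q\in(1,\infty)$ be distinct and let
\begin{equation}\label{KR}
K_\R=\big[|x|^{q/p-1}\big]_{A_q(\R)}=\Phi_q(1/p)\max_{0\leq a\leq1}\frac{(1+a^{q/p})(1+a^{q'/p'})^{q-1}}{(1+a)^q}.
\end{equation}
If $\Lambda>K_\R$, then \eqref{hyp}, assumed for $A_q(\R)$ weights, implies $\|g\|_{L^p(\R)}\leq L\|f\|_{L^p(\R)}$ with a finite $L=L(p,q,\Lambda)$. On the other hand, there is a positive operator of rank one which is bounded on $L^q(W)$ uniformly over $[W]_{A_q(\R)}\leq K_\R$, but is not bounded on $L^p(\R)$.
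\end{theorem}

In the limit $q\to1$, the number $K_\R$ becomes the norm of the uncentered maximal operator on $L^{p'}(\R)$, computed by Grafakos and Montgomery-Smith \cite{GM}.

\smallskip

\emph{Multilinear case.} Extrapolation for the multilinear weights of \cite{LOPTT} was established by Li, Martell and Ombrosi \cite{LMO} and by Nieraeth \cite{Ni}. We use the symmetric formulation of \cite{Ni}, in a rescaled notation. Fix $m\geq1$ and $a_0,\ldots,a_m>0$ with $\nu:=\sum_ja_j-1>0$. All vectors of exponents $\vec p=(p_0,\ldots,p_m)$ will be assumed to satisfy
$$\sum_{j=0}^m\frac{a_j}{p_j}=1,\qquad\mbox{or equivalently,}\qquad\sum_{j=0}^m\frac{a_j}{p_j'}=\nu.$$
For $\vec p\in(1,\infty]^{m+1}$, a \emph{$\vec p$-system} is a vector $\vec\sigma$ of weights with $\prod_j\sigma_j^{a_j/p_j'}=1$. We write
$$[\vec\sigma]_{\vec p}=\sup_{Q\in\mathcal T}\prod_{j=0}^m\langle\sigma_j\rangle_Q^{a_j/p_j'},\qquad \|f\|_{p,\sigma}=\|f\sigma^{-1/p'}\|_{L^p(\mu)}.$$
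By H\"older's inequality, each product under the supremum is at least $1$. The choice $a_j=1$ corresponds to the weights of \cite{LOPTT}. The choice $a_j=1/r_j$, with functions raised to the powers $r_j$, gives the limited range classes of \cite{LMO,Ni}.

Let $\vec q\in[1,\infty]^{m+1}$ be different from $\vec p$ and put $\rho_j=p_j'/q_j'$. Given $c\geq1$, define $\theta\geq0$ and $s_j>0$ by
\begin{equation}\label{deftheta}
s_j=1+\theta(1-\rho_j),\qquad c\prod_{j=0}^ms_j^{a_j/p_j'}=1.
\end{equation}
The logarithm of the product is strictly concave in $\theta$, vanishes at $0$ together with its derivative, and tends to $-\infty$ as $\min_js_j\to0$. Hence $\theta$ exists, is unique and depends continuously on $c$. With the convention $0^0=1$, set
$$\KK=\KK(\vec p,\vec q,c)=\prod_{j=0}^m(\rho_j/s_j)^{a_j/q_j'},\qquad \kappa=\sum_{j=0}^m a_j\Big(\frac1{p_j}-\frac1{q_j}\Big)_+.$$

\begin{theorem}\label{multithm}
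Let $\vec p,\vec q\in(1,\infty)^{m+1}$ and $\Lambda>\KK$. Suppose that $\vec\sigma$ is a $\vec p$-system with $[\vec\sigma]_{\vec p}\leq c$ and that $f_j$ are positive functions with $\|f_j\|_{p_j,\sigma_j}<\infty$. Then there is a $\vec q$-system $\vec\tau$ such that $[\vec\tau]_{\vec q}\leq\Lambda$ and
\begin{equation}\label{multi}
\prod_{j=0}^m\|f_j\|_{q_j,\tau_j}^{a_j}\leq\Big(1-(\KK/\Lambda)^{1/\kappa}\Big)^{-\kappa}\prod_{j=0}^m\|f_j\|_{p_j,\sigma_j}^{a_j}.
\end{equation}
If $\Lambda<\KK$, the assertion fails on every tree, whatever finite constant is put in \eqref{multi}.
\end{theorem}

As $c\to\infty$, the threshold $\KK$ has the order $c^{\max_j\rho_j}$, which is the power obtained in \cite{Ni}. The same number is the best constant in a weighted multilinear version of Stein's inequality for conditional expectations \cite{St}.

\begin{theorem}\label{steinthm}
Let $\vec p\in(1,\infty]^{m+1}$, $\vec q\in[1,\infty]^{m+1}$, and let $\vec\sigma$ be a $\vec p$-system with $[\vec\sigma]_{\vec p}\leq c$. Given nonnegative functions $f_{j,Q}$, let $F_j$ be the pointwise $\ell^{q_j}$ norm of $(f_{j,Q}\chi_Q)_{Q\in\mathcal T}$. Then
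\begin{equation}\label{stein}
\sum_{Q\in\mathcal T}\mu(Q)\prod_{j=0}^m\langle f_{j,Q}\rangle_Q^{a_j}\leq\KK\prod_{j=0}^m\|F_j\|_{p_j,\sigma_j}^{a_j}.
\end{equation}
For every tree and every $c\geq1$, the constant cannot be decreased.
\end{theorem}

The case $(a_0,p_0,q_0)=(1,\infty,1)$, $a_1=\ldots=a_m$, $q_1=\ldots=q_m=\infty$ of \eqref{stein} is a linearized form of the sharp bound for the multilinear maximal operator, due to Ga\l\k azka, Jiao, Os\k ekowski and Wu \cite{GJOW}. In that case \eqref{deftheta} is the equation appearing in their theorem.

Three questions are not answered here: the exact value of the constant in \eqref{lin}, the case $\Lambda=\KK$ for $m\geq2$, and the analogues of Theorem \ref{linethm} for weighted conclusions or in higher dimensions.

Our proofs do not use the maximal operator. On a tree, the weight is produced by a minimax argument, a tool which already appears in \cite{RdF}. This reduces the problem to a factorization of measures on $\mathcal T$, of the kind which Carbery, H\"anninen and Valdimarsson \cite{CHV} showed to be dual to multilinear inequalities. The factors are constructed with the help of a Bellman function, introduced in Section 2. The estimates are proved in Section 3 and their optimality in Section 4. Section 5 deals with the real line, and the last section explains informally how the formulas can be guessed.

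\section{A special function}
In this section we assume that $c>1$ and $p_j,q_j\in(1,\infty]$, so that $\theta>0$ and $\rho_j>0$. We put $\beta=1/\theta$ and rewrite the definition of $s_j$ as
\begin{equation}\label{young}
\rho_j+\beta s_j=1+\beta.
\end{equation}
For $H\in[0,\infty)^{m+1}$ and $x\in(0,\infty)^{m+1}$, let
$$G(H)=\prod_{j=0}^mH_j^{a_j/(\nu q_j')},\qquad V(H;x)=\sum_{j=0}^m\frac{a_j}{p_j'}H_j^{\rho_j}x_j.$$
The function $G$ is a weighted geometric mean, so it is continuous, homogeneous of degree one and superadditive. The Bellman function is
$$B(H;x)=(1+\beta)V(H;x)-\beta\nu G(H),$$
and we consider it for $x$ in the set
$$\Omega=\Big\{x\in(0,\infty)^{m+1}:\ 1\leq\prod_jx_j^{a_j/p_j'}\leq c\Big\}.$$
The use of expressions affine in the averages $x$ of the weights, checked by Young's inequality, is a technique of \cite{Os,GJOW}. Here, however, the increments of the remaining variable $H$ are ours to choose.

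\begin{lemma}\label{major}
If $x\in\Omega$, then $B(H;x)\geq V(H;x)$.
\end{lemma}
\begin{proof}
The inequality between the arithmetic and geometric means gives
$$V(H;x)/\nu\geq\prod_j(H_j^{\rho_j}x_j)^{a_j/(\nu p_j')}\geq G(H).\qedhere$$
\end{proof}

\begin{lemma}\label{direction}
For any $x\in\Omega$ and $H\in(0,\infty)^{m+1}$ there is $v\in(0,\infty)^{m+1}$ such that $G(v)=1$ and $\nabla_HB(H;x)\cdot v\leq\nu\KK^{1/\nu}$.
\end{lemma}
\begin{proof}
Put $z_j=H_j^{\rho_j}x_j/G(H)$. Then $\prod_jz_j^{a_j/p_j'}=\prod_jx_j^{a_j/p_j'}\leq c$ and
$$\partial_{H_j}B=\frac{a_j}{q_j'}\,d_j,\qquad\mbox{where}\quad d_j=\frac{G(H)}{H_j}\big((1+\beta)z_j-\beta\big).$$
If $d_j\leq0$ for some $j$, we take all $v_i$ with $i\neq j$ very small and determine $v_j$ from $G(v)=1$.

Otherwise, we take $v_j=G(d)/d_j$. Then $G(v)=1$ and $\nabla_HB\cdot v=\nu G(d)$. By \eqref{young} and Young's inequality,
$$(1+\beta)s_jz_j\leq\rho_j(s_jz_j)^{(1+\beta)/\rho_j}+\beta s_j.$$
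Consequently,
$$G(d)^\nu=\prod_j\big((1+\beta)z_j-\beta\big)^{a_j/q_j'}\leq\KK\Big(\prod_j(s_jz_j)^{a_j/p_j'}\Big)^{1+\beta}\leq\KK,$$
where the last bound follows from \eqref{deftheta}.
\end{proof}

\begin{lemma}\label{step}
Let $x\in\Omega$, $H\in(0,\infty)^{m+1}$, $t>0$ and $C>\nu\KK^{1/\nu}$. Then there is $h\in(0,\infty)^{m+1}$ such that $G(h)=t$ and $B(H+h;x)\leq B(H;x)+Ct$.
\end{lemma}
\begin{proof}
Consider the set of all $h\in[0,\infty)^{m+1}$ satisfying
$$G(h)\leq t\qquad\mbox{and}\qquad B(H+h;x)\leq B(H;x)+CG(h).$$
It is closed, contains $0$, and is bounded by Lemma \ref{major}. Let $h$ maximize $G$ on this set, and suppose that $G(h)<t$. Take the vector $v$ given by Lemma \ref{direction} at the point $H+h$. For small $\e>0$ we have $G(h)+\e\leq G(h+\e v)\leq t$ and
$$B(H+h+\e v;x)\leq B(H+h;x)+C\e\leq B(H;x)+CG(h+\e v).$$
This contradicts the choice of $h$. Hence $G(h)=t$, and so all the coordinates of $h$ are positive.
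\end{proof}

\section{Proof of \eqref{lin}, \eqref{multi} and \eqref{stein}}
All three estimates come from the following factorization.

\begin{theorem}\label{factor}
Let $p_j,q_j\in(1,\infty]$, $[\vec\sigma]_{\vec p}\leq c$ and $K'>\KK$. Let $\mathcal F\subset\mathcal T$ be finite and let $(\pi_Q)_{Q\in\mathcal F}$ be positive numbers with sum $1$. Then there are numbers $h_{j,Q}>0$ such that
\begin{equation}\label{fac1}
K'\prod_{j=0}^mh_{j,Q}^{a_j/q_j'}\geq\Big(\frac{\pi_Q}{\mu(Q)}\Big)^\nu\qquad\mbox{for }Q\in\mathcal F,
\end{equation}
and the functions $H_j=\sum_{Q\in\mathcal F}h_{j,Q}\chi_Q$ satisfy
\begin{equation}\label{fac2}
\int_XH_j^{\rho_j}\sigma_j\dd\mu=1\qquad\mbox{for }j=0,\ldots,m.
\end{equation}
\end{theorem}
\begin{proof}
Increasing $c$ slightly, we may assume that $c>1$. Fix $C$ with $\nu\KK^{1/\nu}<C<\nu(K')^{1/\nu}$. The weights $\sigma_j$ are integrable, so for a small $\delta>0$ the constant vector $H^0=(\delta,\ldots,\delta)$ satisfies
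$$\int_XB(H^0;\vec\sigma)\dd\mu+C\leq\nu(K')^{1/\nu}.$$

List the members of $\mathcal F$ as $Q_1,\ldots,Q_N$, generation by generation. We define vector-valued functions $H^n=H^{n-1}+h_{Q_n}\chi_{Q_n}$ by induction. For $i<n$ the set $Q_i$ either contains $Q_n$ or is disjoint from it, so $H^{n-1}$ takes a constant value $H$ on $Q_n$. Let $h_{Q_n}=(h_{j,Q_n})_j$ be the vector given by Lemma \ref{step} for this $H$, for $x=(\langle\sigma_j\rangle_{Q_n})_j\in\Omega$ and for $t=\pi_{Q_n}/\mu(Q_n)$. Since $B$ is affine in its second argument,
$$\int_X\big(B(H^n;\vec\sigma)-B(H^{n-1};\vec\sigma)\big)\dd\mu=\mu(Q_n)\big(B(H+h_{Q_n};x)-B(H;x)\big)\leq C\pi_{Q_n}.$$
Sum over $n$ and apply Lemma \ref{major}. As $H_j\leq H^N_j$, the positive numbers $I_j=\int_XH_j^{\rho_j}\sigma_j\dd\mu$ satisfy
$$\sum_j\frac{a_j}{p_j'}I_j\leq\nu(K')^{1/\nu},\qquad\mbox{and hence}\qquad\prod_jI_j^{a_j/p_j'}\leq K'.$$
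By construction, $\prod_jh_{j,Q}^{a_j/q_j'}=(\pi_Q/\mu(Q))^\nu$. Replacing $h_{j,Q}$ by $I_j^{-1/\rho_j}h_{j,Q}$, we obtain both \eqref{fac1} and \eqref{fac2}.
\end{proof}

\begin{proof}[Proof of \eqref{stein}]
We may assume that the norms on the right are finite, that $f_{j,Q}=0$ for $Q$ outside a finite nonempty family $\mathcal F$, and that $x_{j,Q}=\langle f_{j,Q}\rangle_Q>0$ for $Q\in\mathcal F$. We may also assume that all $q_j>1$. Indeed, one can replace $1/q_j$ by $(1-\e)/q_j+\e/p_j$, which does not change the numbers $s_j$, and let $\e\to0$.

Denote the left-hand side of \eqref{stein} by $\Pi$, and use Theorem \ref{factor} with $\pi_Q=\Pi^{-1}\mu(Q)\prod_jx_{j,Q}^{a_j}$. By \eqref{fac1},
$$\frac{\Pi}{K'}\,\pi_Q^{\nu+1}\leq\prod_j\big(\mu(Q)x_{j,Q}h_{j,Q}^{1/q_j'}\big)^{a_j}.$$
We take the root of order $\nu+1=\sum_ja_j$, sum over $Q$ and apply H\"older's inequality three times. In view of \eqref{fac2}, this gives
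$$\frac\Pi{K'}\leq\prod_j\Big(\sum_Q\mu(Q)x_{j,Q}h_{j,Q}^{1/q_j'}\Big)^{a_j}\leq\prod_j\Big(\int_XF_jH_j^{1/q_j'}\dd\mu\Big)^{a_j}\leq\prod_j\|F_j\|_{p_j,\sigma_j}^{a_j}.$$
Now let $K'\downarrow\KK$.
\end{proof}

\begin{proof}[Proof of \eqref{multi}]
The argument has four steps.

\smallskip

\emph{Step 1. A convex set of candidates.} Normalize $f_j$ so that $u_j=f_j^{p_j}\sigma_j^{1-p_j}$ has integral $1$. Put
$$\e_j=\frac1{p_j}-\frac1{q_j},\qquad J_\pm=\{j:\pm\e_j>0\},\qquad J=J_+\cup J_-,\qquad\omega_j=\frac{a_j|\e_j|}\kappa.$$
Since $\sum_ja_j\e_j=0$, the numbers $\omega_j$ add up to $1$ over each of the sets $J_+$, $J_-$. Note also that $1-1/\rho_j=q_j'\e_j$. Define $\alpha>0$ by $\Lambda=\KK(1+1/\alpha)^\kappa$. Then the constant in \eqref{multi} is $(1+\alpha)^\kappa$.

Let $\mathcal C$ consist of all vectors $\xi=(\xi_j)_{j\in J}$ of real measurable functions such that
$$\sum_{j\in J}a_j\e_j\xi_j=0,\qquad e^{\xi_j}\geq u_j\ \ (j\in J_+),\qquad\int_Xe^{\xi_j}\dd\mu\leq1+\alpha\ \ (j\in J).$$
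With $\xi\in\mathcal C$ we associate the weights
$$\tau_j=\sigma_j^{1/\rho_j}e^{(1-1/\rho_j)\xi_j}\quad(j\in J),\qquad\tau_j=\sigma_j\quad(j\notin J).$$
They form a $\vec q$-system by the first condition on $\xi$. For $j\in J$ we have
$$\|f_j\|_{q_j,\tau_j}^{q_j}=\int_Xu_j^{q_j/p_j}e^{(1-q_j/p_j)\xi_j}\dd\mu.$$
If $j\in J_+$, the integrand is at most $u_j$. If $j\in J_-$, H\"older's inequality gives $\|f_j\|_{q_j,\tau_j}\leq(1+\alpha)^{|\e_j|}$. Thus \eqref{multi} holds for every $\xi\in\mathcal C$, and it remains to find $\xi\in\mathcal C$ such that
\begin{equation}\label{goal}
\Theta_Q(\xi):=\sum_j\frac{a_j}{q_j'}\log\langle\tau_j\rangle_Q\leq\log\Lambda\qquad\mbox{for all }Q\in\mathcal T.
\end{equation}

\smallskip

\emph{Step 2. Compactness.} The set $\mathcal C$ is convex. By H\"older's inequality, each $\Theta_Q$ is a convex function on $\mathcal C$ with values in $[0,\infty]$. Let $\mathrm d\tilde\mu=(1+\sum_j\log^2u_j)^{-1}\mathrm d\mu$. The positive parts of the $\xi_j$ are bounded in $L^2(\tilde\mu)$, because $(\xi_j)_+^2\leq e^{\xi_j}$. So are the negative parts: for $j\in J_+$ we use $\xi_j\geq\log u_j$, and for $j\in J_-$ we use
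$$\omega_j\xi_j\geq\sum_{i\in J_+}\omega_i\log u_i-\sum_{i\in J_-}(\xi_i)_+.$$
By Fatou's lemma, $\mathcal C$ and the sublevel sets of the $\Theta_Q$ are norm closed in $L^2(\tilde\mu)^J$. Being convex and bounded, they are weakly compact. It is therefore enough to achieve \eqref{goal} for $Q$ in an arbitrary finite nonempty family $\mathcal F$.

\smallskip

\emph{Step 3. An averaged form of \eqref{goal}.} Let $(\pi_Q)_{Q\in\mathcal F}$ be positive numbers with sum $1$, and let $K'>\KK$. We claim that some $\xi\in\mathcal C$ satisfies
\begin{equation}\label{averaged}
\sum_{Q\in\mathcal F}\pi_Q\Theta_Q(\xi)\leq\log\Lambda+\log(K'/\KK).
\end{equation}
Take $h_{j,Q}$ and $H_j$ from Theorem \ref{factor}, and put $y_j=H_j^{\rho_j}\sigma_j$. At each point of $X$ there are unique numbers $t_+,t_-\geq0$ with $t_+t_-=0$ and
$$\prod_{j\in J_+}(u_j+t_+)^{\omega_j}=\prod_{j\in J_-}(\alpha y_j+t_-)^{\omega_j}.$$
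They depend measurably on the point, and all the factors above are positive. The left-hand side is at least $t_+$ and the right-hand side is at least $t_-$, so
$$t_+\leq\alpha\prod_{j\in J_-}y_j^{\omega_j},\qquad t_-\leq\prod_{j\in J_+}u_j^{\omega_j}.$$
Hence $\int t_+\dd\mu\leq\alpha$ and $\int t_-\dd\mu\leq1$. It follows that the formulas $e^{\xi_j}=u_j+t_+$ for $j\in J_+$ and $e^{\xi_j}=\alpha y_j+t_-$ for $j\in J_-$ define an element of $\mathcal C$.

For $j\in J$ we have $H_j\tau_j=y_j^{1/\rho_j}e^{(1-1/\rho_j)\xi_j}$. If $j\in J_+$, then $\rho_j>1$ and H\"older's inequality gives $\int H_j\tau_j\dd\mu\leq(1+\alpha)^{q_j'\e_j}$. If $j\in J_-$, then $\rho_j<1$ and the bound $e^{\xi_j}\geq\alpha y_j$ gives $\int H_j\tau_j\dd\mu\leq\alpha^{q_j'\e_j}$. For $j\notin J$ the integral equals $1$. Therefore
$$\sum_j\frac{a_j}{q_j'}\log\int_XH_j\tau_j\dd\mu\leq\kappa\log(1+1/\alpha)=\log(\Lambda/\KK).$$
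On the other hand, by the concavity of the logarithm,
$$\sum_{Q\in\mathcal F}\pi_Q\log\frac{h_{j,Q}\,\mu(Q)\langle\tau_j\rangle_Q}{\pi_Q}\leq\log\int_XH_j\tau_j\dd\mu.$$
Multiplying by $a_j/q_j'$, summing over $j$ and using \eqref{fac1}, we get \eqref{averaged}.

\smallskip

\emph{Step 4. Separation.} We conclude as in the proof of the minimax theorem. Let $\mathcal D$ be the set of all $x\in\R^{\mathcal F}$ for which some $\xi\in\mathcal C$ satisfies $\Theta_Q(\xi)\leq x_Q$ for all $Q\in\mathcal F$. This is a convex subset of $[0,\infty)^{\mathcal F}$, stable under increasing the coordinates. It is closed by Step 2 and nonempty by Step 3.

Suppose that $(\log\Lambda,\ldots,\log\Lambda)\notin\mathcal D$. Separating this point from $\mathcal D$, we find a probability vector $\pi$ with $\inf_{x\in\mathcal D}\pi\cdot x>\log\Lambda$. Since $\mathcal D\subset[0,\infty)^{\mathcal F}$, the inequality persists when $\pi$ is mixed with a small multiple of the uniform distribution. So we may assume that all $\pi_Q$ are positive. This contradicts \eqref{averaged} for $K'$ close to $\KK$.
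\end{proof}

\begin{proof}[Proof of \eqref{lin}]
In the general setting, put
\begin{equation}\label{gammas}
\gamma_j=\frac1{p_j}+\theta\Big(\frac1{p_j}-\frac1{q_j}\Big),\qquad\mbox{so that}\qquad s_j=p_j'(1-\gamma_j),\quad\sum_ja_j\gamma_j=1.
\end{equation}
Now take $m=1$, $a_0=a_1=1$, $\vec p=(p',p)$ and $\vec q=(q',q)$. The $\vec p$-systems are the pairs $\vec\sigma=(w,w^{1-p'})$, and $[\vec\sigma]_{\vec p}=[w]_{A_p}^{1/p}$. The equation \eqref{deftheta}, with $c^{1/p}$ in place of $c$, reads $\Phi_p(\gamma_1)=c$. Hence
$$\gamma_1=\gamma,\qquad\gamma_0=1-\gamma,\qquad\KK(\vec p,\vec q,c^{1/p})=K^{1/q},\qquad\kappa=|1/p-1/q|.$$
Let $L$ be the constant in \eqref{lin}, and assume that $f\in L^p(w)$. Take positive functions $f_0\in L^{p'}(w^{1-p'})$ and $f_1\in L^p(w)$ with $f_1\geq|f|$. Theorem \ref{multithm}, used with $\Lambda^{1/q}$, gives a weight $W$ with $[W]_{A_q}\leq\Lambda$ such that, by \eqref{hyp},
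$$\int_X|g|f_0\dd\mu\leq\|f_1\|_{L^q(W)}\|f_0\|_{L^{q'}(W^{1-q'})}\leq L\|f_1\|_{L^p(w)}\|f_0\|_{L^{p'}(w^{1-p'})}.$$
Since $f_0$ and $f_1$ were arbitrary, \eqref{lin} follows.
\end{proof}

\section{On the optimality of the constants}
The extremal objects are power functions. We first transplant them to the given tree, by the construction used in \cite{GJOW}, and then treat the three theorems in turn.

\subsection{Power weights on a tree}
Fix $\lambda\in(0,1)$ and put $\delta=1-\lambda$. By a lemma of Melas \cite{Me}, every $Q\in\mathcal T$ contains a family of pairwise disjoint members of $\mathcal T$ of total measure $\lambda\mu(Q)$. Let $\mathcal X_0=\{X\}$, and let $\mathcal X_{n+1}$ be the union of such families, one for each $Q\in\mathcal X_n$. Write $X_n=\bigcup\mathcal X_n$ and $Y_n=X_n\setminus X_{n+1}$. Then
$$\mu(Q\cap Y_k)=\delta\lambda^{k-n}\mu(Q)\qquad\mbox{for }Q\in\mathcal X_n,\ k\geq n.$$
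Define the function $t$ on $X$ by setting $t=\lambda^n$ on $Y_n$. For $s>0$ and $Q\in\mathcal X_n$ we get
\begin{equation}\label{averages}
\langle t^{s-1}\rangle_Q=\frac{\lambda^{n(s-1)}}{D(s)},\qquad\mbox{where}\quad D(s)=\frac{1-\lambda^s}{1-\lambda}\to s\quad\mbox{as }\lambda\to1.
\end{equation}

\begin{lemma}\label{powers}
The weights $\sigma_j=t^{s_j-1}$ form a $\vec p$-system, and $\limsup_{\lambda\to1}[\vec\sigma]_{\vec p}\leq c$.
\end{lemma}
\begin{proof}
The first claim follows from $\sum_ja_js_j/p_j'=\nu$. Given $R\in\mathcal T$, let $n$ be the largest integer such that $R$ is contained in a member of $\mathcal X_n$. Each member of $\mathcal X_{n+1}$ is then contained in $R$ or disjoint from it. With $y=\mu(R\cap X_{n+1})/\mu(R)$, the formula \eqref{averages} gives
$$\prod_j\langle\sigma_j\rangle_R^{a_j/p_j'}=\prod_j\Big(1-y+\frac{y\lambda^{s_j-1}}{D(s_j)}\Big)^{a_j/p_j'}.$$
As $\lambda\to1$, the right-hand side tends to $c\prod_j((1-y)s_j+y)^{a_j/p_j'}$, uniformly in $y\in[0,1]$. By the inequality between the means, the limit is at most $c$.
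\end{proof}

If $c=1$, then $\sigma_j\equiv1$. If $c>1$, we run the constructions below with the parameters corresponding to a slightly smaller value of $c$, and with $\lambda$ close to $1$. By Lemma \ref{powers}, the characteristic is then at most the original $c$. All the parameters are continuous in $c$, so this does not affect the conclusions, and we suppress it in the notation.

We will use the numbers $\gamma_j$ from \eqref{gammas}, together with
$$\eta_j=q_j'(1-\gamma_j)=s_j/\rho_j,\qquad r_j=\lambda^{\eta_j},\qquad\KK_\lambda=\prod_jD(\eta_j)^{-a_j/q_j'}.$$
If $q_j=1$, this means $\eta_j=\infty$, $r_j=0$ and $D(\eta_j)=1/\delta$. Note that $\KK_\lambda\to\KK$ as $\lambda\to1$, and that
\begin{equation}\label{critical}
t^{-\gamma_j}\sigma_j^{-1/p_j'}=t^{-1/p_j},\qquad\int_{Y_k}t^{-1}\dd\mu=\delta.
\end{equation}

\subsection{Sharpness of \eqref{stein}}
Fix $N\geq1$. For $Q\in\mathcal X_n$ with $n<N$, let
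$$f_{j,Q}=\sum_{k=n}^{N-1}\lambda^{-k\gamma_j}r_j^{(k-n)/q_j}\chi_{Q\cap Y_k},$$
and let $f_{j,Q}=0$ for the other $Q$. Since $\lambda^{1-\gamma_j}r_j^{1/q_j}=r_j$, we have
$$\langle f_{j,Q}\rangle_Q=\lambda^{-n\gamma_j}(1-r_j^{N-n})/D(\eta_j).$$
Thus the left-hand side of \eqref{stein} is $(N+O(1))\prod_jD(\eta_j)^{-a_j}$ as $N\to\infty$. Furthermore, $F_j\leq(\delta D(\eta_j))^{-1/q_j}t^{-\gamma_j}\chi_{X\setminus X_N}$, so \eqref{critical} gives
$$\prod_j\|F_j\|_{p_j,\sigma_j}^{a_j}\leq\prod_j(\delta D(\eta_j))^{-a_j/q_j}(N\delta)^{a_j/p_j}=N\prod_jD(\eta_j)^{-a_j/q_j}.$$
Hence the best constant is at least $\KK_\lambda$, and we let $\lambda\to1$.

\subsection{Sharpness of the threshold in Theorem \ref{multithm}}
Let $\Lambda<\KK$. Fix $\lambda$ with $\KK_\lambda>\Lambda$, and fix $r$ with $\max_jr_j<r<1$. For $N\geq1$ and $k\geq0$, put
$$P_{j,k}=\sum_{n=0}^{\min\{k,N-1\}}(1-r_j)r_j^{k-n},\qquad
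E_{j,k}=\begin{cases}r^{k+1}-r_j^{k+1}&\mbox{if }k<N,\\ r_j^{k+1-N}-r_j^{k+1}&\mbox{if }k\geq N.\end{cases}$$
The difference $P_{j,k}-E_{j,k}$ is $1-r^{k+1}$ for $k<N$ and $0$ for $k\geq N$. In particular, it does not depend on $j$. Since $\sum_kP_{j,k}=N$, we get
$$Z:=\sum_kE_{j,k}=\sum_{k<N}r^{k+1}\in\big[r,(1-r)^{-1}\big].$$
Define positive functions by $f_j=(E_{j,k}/\delta)^{1/q_j}t^{-\gamma_j}$ on $Y_k$. By \eqref{critical}, the quantities $\|f_j\|_{p_j,\sigma_j}^{p_j}=\delta\sum_k(E_{j,k}/\delta)^{p_j/q_j}$ are bounded independently of $N$.

Let $\vec\tau$ be any $\vec q$-system with $[\vec\tau]_{\vec q}\leq\Lambda$. Write $\tau_j=t^{\eta_j-1}e^{b_j}$ and $b_{j,k}=\langle b_j\rangle_{Y_k}$. Since $\sum_ja_j(\eta_j-1)/q_j'=0$, we have
\begin{equation}\label{balance}
\sum_j\frac{a_j}{q_j'}\,b_j=0.
\end{equation}
The integrability of $\tau_j$ gives $\langle(b_j)_+\rangle_{Y_k}\leq\log(1+\langle e^{b_j}\rangle_{Y_k})=O(k+1)$. By \eqref{balance}, the same bound holds for $\langle|b_j|\rangle_{Y_k}$, so the series involving $b_{j,k}$ below converge absolutely.

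For $Q\in\mathcal X_n$ we have
$$\langle\tau_j\rangle_Q=\frac{\lambda^{n(\eta_j-1)}}{D(\eta_j)}\sum_{k\geq n}(1-r_j)r_j^{k-n}\langle e^{b_j}\rangle_{Q\cap Y_k}.$$
Insert this into $\prod_j\langle\tau_j\rangle_Q^{a_j/q_j'}\leq\Lambda$, take logarithms and use Jensen's inequality. Averaging over $Q\in\mathcal X_n$ with the coefficients $\mu(Q)/\mu(X_n)$, we obtain
$$\sum_j\frac{a_j}{q_j'}\sum_{k\geq n}(1-r_j)r_j^{k-n}b_{j,k}\leq\log\frac\Lambda{\KK_\lambda}.$$
Summation over $n<N$, combined with \eqref{balance}, yields
$$\sum_j\frac{a_j}{q_j'}\sum_kE_{j,k}b_{j,k}=\sum_j\frac{a_j}{q_j'}\sum_kP_{j,k}b_{j,k}\leq N\log\frac\Lambda{\KK_\lambda}.$$
Finally, by Jensen's inequality again,
$$\|f_j\|_{q_j,\tau_j}^{q_j}=\sum_kE_{j,k}\langle e^{(1-q_j)b_j}\rangle_{Y_k}\geq Z\exp\Big(\frac{1-q_j}Z\sum_kE_{j,k}b_{j,k}\Big).$$
Therefore $\prod_j\|f_j\|_{q_j,\tau_j}^{a_j}\geq Z(\KK_\lambda/\Lambda)^{N/Z}$. This lower bound does not depend on $\vec\tau$ and tends to infinity with $N$, which proves the last assertion of Theorem \ref{multithm}.

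\subsection{Sharpness of \eqref{lin}}
We may assume that $q<p$. Indeed, passing to the adjoint operator replaces $p$, $q$, $w$, $W$ by $p'$, $q'$, $w^{1-p'}$, $W^{1-q'}$. It also replaces $c$, $\Lambda$, $K$ by $c^{p'-1}$, $\Lambda^{q'-1}$, $K^{q'-1}$, because $\Phi_{p'}(1-\gamma)=\Phi_p(\gamma)^{p'-1}$. The implicit constants below depend only on $p$, $q$ and an upper bound for $\Lambda$. We will use the standard fact that $[W]_{A_q}\leq\Lambda$ if and only if
\begin{equation}\label{linearAq}
\langle|f|\rangle_Q^q\,W(Q)\leq\Lambda\int_Q|f|^qW\dd\mu\qquad\mbox{for all $f$ and $Q$}.
\end{equation}
We have $\gamma\leq1/p<1/q$. Put $\eta=q'(1-\gamma)>1$ and $\zeta=q(\eta-1)=\eta-q\gamma$. Then
\begin{equation}\label{rate}
\frac{\zeta}{K\eta^q-1}=q\gamma.
\end{equation}
Let $N=\lceil(\Lambda-K)^{-1}\rceil$ and $\lambda=2^{-1/\ell}$, where $\ell$ is a large integer. The weight given by Lemma \ref{powers} is $w=t^{p\gamma-1}$.

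\smallskip

\emph{Step 1. Decay of $A_q$ weights.} We show that if $[W]_{A_q}\leq\Lambda$, then
\begin{equation}\label{decay}
W(R\cap X_{N\ell})\lesssim2^{-(N-k)q\gamma}\,W(R)\qquad\mbox{for }R\in\mathcal X_{k\ell},\ 0\leq k<N.
\end{equation}
For $n\geq k\ell$, put $S_n=W(R\cap X_n)$ and $U_n=(1-\lambda^\zeta)\sum_{i\geq n}\lambda^{(i-n)\zeta}S_i$. Apply \eqref{linearAq} to $f=t^{\eta-1}$ and sum over all $Q\in\mathcal X_n$ contained in $R$. With $A=\Lambda D(\eta)^q>1$, we get
$$S_n\leq A\sum_{i\geq n}\lambda^{(i-n)\zeta}(S_i-S_{i+1})=A(S_n-U_{n+1}).$$
Hence $S_n\geq AU_{n+1}/(A-1)$, and
$$U_n=(1-\lambda^\zeta)S_n+\lambda^\zeta U_{n+1}\geq\Big(1+\frac{1-\lambda^\zeta}{A-1}\Big)U_{n+1}.$$
As $\ell\to\infty$, the $\ell$-th power of the last bracket tends to $2^{\zeta/(\Lambda\eta^q-1)}$. By \eqref{rate}, this limit is $2^{q\gamma-O(1/N)}$. So for large $\ell$ we have $U_{n+\ell}\leq2^{-q\gamma+O(1/N)}U_n$. Since $(1-2^{-\zeta})S_{n+\ell}\leq U_n\leq S_n$, the estimate \eqref{decay} follows.

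\smallskip

\emph{Step 2. The operator.} Let $Z_k=X_{k\ell}\setminus X_{(k+1)\ell}$ and
$$Tf=\chi_{X_{N\ell}}\sum_{k=0}^{N-1}2^{(N-k)\gamma}\sum_{R\in\mathcal X_{k\ell}}\langle f\chi_{Z_k}\rangle_R\,\chi_R.$$
If $[W]_{A_q}\leq\Lambda$, then H\"older's inequality, \eqref{decay} and \eqref{linearAq} give
$$\int_X|Tf|^qW\dd\mu\lesssim N^{q-1}\sum_{k<N}\sum_{R\in\mathcal X_{k\ell}}\langle|f|\chi_{Z_k}\rangle_R^q\,W(R)\lesssim N^{q-1}\int_X|f|^qW\dd\mu.$$
Thus $\|T\|_{L^q(W)}\lesssim N^{1/q'}$.

Now take $f=t^{-\gamma}\chi_{X\setminus X_{N\ell}}$, for which $\|f\|_{L^p(w)}^p=N\ell\delta\leq N$. We have $f\geq2^{k\gamma}$ on $Z_k$, and $Z_k$ occupies half of each $R\in\mathcal X_{k\ell}$. Hence $Tf\geq N2^{N\gamma-1}$ on $X_{N\ell}$. Also $w(X_{N\ell})\geq2^{-Np\gamma}$, since $p\gamma\leq1$. Consequently, $\|T\|_{L^p(w)}\geq N^{1/p'}/2$. As
$$N^{1/p'-1/q'}\geq(\Lambda-K)^{-(1/q-1/p)},$$
a suitable multiple of $T$ has the properties stated in Theorem \ref{linthm}(ii).

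\section{On the weights on the real line}
We now prove Theorem \ref{linethm}. Its first part follows, as in the proof of \eqref{lin}, from this statement: for all positive $f\in L^p(\R)$ and $\varphi\in L^{p'}(\R)$ there is $W$ with
\begin{equation}\label{lineweights}
[W]_{A_q(\R)}\leq\Lambda,\qquad\|f\|_{L^q(W)}\|\varphi\|_{L^{q'}(W^{1-q'})}\leq L\|f\|_{L^p}\|\varphi\|_{L^{p'}}.
\end{equation}
Since $(q/p-1)(1-q')=q'/p'-1$, both this statement and the second part of the theorem are invariant under duality. So we assume that $q<p$.

\subsection{Construction of the weight}
For $0<b<1$, put $b^*=b(q'-1)$ and
$$\phi(a,a')=\langle|x|^{-b}\rangle_{(-a,a')}\langle|x|^{b^*}\rangle_{(-a,a')}^{q-1},\qquad K_b=\max_{0\leq a\leq1}\phi(a,1).$$
The number $K_b$ is continuous in $b$, and for $b=1-q/p$ it equals the right-hand side of \eqref{KR}. We have $\phi(0,1)=\phi(1,1)$, and $\partial_a\phi(a,1)\to\infty$ as $a\downarrow0$. Hence the maximum is attained at some $a\in(0,1)$, which we fix. Since $\phi$ is homogeneous of degree zero, both its partial derivatives vanish at $(a,1)$.

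Let $A$ and $A_*$ be the averages of $|x|^{-b}$ and $|x|^{b^*}$ over $(-a,1)$, so that $K_b=AA_*^{q-1}$, and let
$$\psi(y)=y^{-b}/A+(q-1)y^{b^*}/A_*-q.$$
The vanishing of the derivatives means that $\psi(a)=\psi(1)=0$. As $\psi$ is a strictly convex function of $\log y$, it is positive and decreasing on $(0,a)$, and nonpositive on $[a,1]$. The definition of $A$ and $A_*$ gives
\begin{equation}\label{zeroint}
\int_0^a\psi+\frac12\int_a^1\psi=0.
\end{equation}
Finally, by the inequality between the means, for any positive function $h$ on an interval $I$,
\begin{equation}\label{criterion}
\int_I\psi(h)\leq0\qquad\mbox{implies}\qquad\langle h^{-b}\rangle_I\langle h^{b^*}\rangle_I^{q-1}\leq K_b.
\end{equation}

\begin{lemma}\label{growth}
Let $E$ be a nonempty finite union of bounded open intervals with disjoint closures. There is an increasing family $(E_t)_{t>0}$ with $E_1=E$ and $|E_t|=t|E|$, such that
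$$W_E=\int_1^\infty\chi_{E_t}\,bt^{-b-1}\dd t\qquad\mbox{satisfies}\qquad[W_E]_{A_q(\R)}\leq K_b.$$
\end{lemma}
\begin{proof}
We use the one-dimensional version of the ball growth procedure of Jerrard and Sandier \cite{Je,San}. For $t\leq1$, and further as long as the closures stay disjoint, $E_t$ is obtained by dilating each component of $E$ about its center by the factor $t$. If some components touch at time $t_0$, we fuse them into a single interval. We then continue, dilating every component about its center by the factor $t/t_0$. There are finitely many fusions, $|E_t|=t|E|$, and each bounded set is eventually covered. With $h(x)=\inf\{t:x\in E_t\}$ we have $W_E=\max\{h,1\}^{-b}$.

Fix a bounded open interval $I$ and put $t_*=\sup_Ih$. The function $n(t)=|I\cap E_t|$ is continuous and piecewise linear, and it is the distribution function of $h$ on $I$. Let $v(t)$ be the sum of $|J|/t$ over the components $J$ of $E_t$ which meet $I$. The ratio $|J|/t$ is constant between fusions and additive at fusions, so $v$ is nondecreasing.

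For $t<t_*$ no component contains $I$, so a component $J$ which meets $I$ has one or two endpoints in $I$. Each endpoint moves outwards with speed $|J|/(2t)$. Thus $v/2\leq n'\leq v$ almost everywhere on $(0,t_*)$. By the sign pattern of $\psi$ and \eqref{zeroint},
\begin{equation}\label{flow}
\int_I\psi(h/t_*)=\int_0^{t_*}\psi(t/t_*)n'(t)\dd t\leq t_*v(at_*)\Big(\int_0^a\psi+\frac12\int_a^1\psi\Big)=0.
\end{equation}

If $t_*\leq1$, then $W_E$ is constant on $I$. Otherwise, let $\tilde h=\max\{h,1\}/t_*$. If $at_*\geq1$, then $\psi(\tilde h)\leq\psi(h/t_*)$ on $I$, because $\psi$ decreases on $(0,a]$. If $at_*<1$, then $\tilde h\in[a,1]$ on $I$, so $\psi(\tilde h)\leq0$ there. In both cases \eqref{criterion} applies to $\tilde h$, and the claim follows.
\end{proof}

For $E=(-1,1)$ we have $h=|x|$. Thus \eqref{flow} and \eqref{criterion} also show that $[|x|^{-b}]_{A_q(\R)}=K_b$, which is the second equality in \eqref{KR}.

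\begin{proof}[Proof of \eqref{lineweights}]
Let $1/s=1-q/p$. Since $\Lambda>K_\R=K_{1/s}$, we can fix $b\in(1/s,1)$ with $K_b\leq\Lambda$. The condition \eqref{linearAq} is linear in $W$. Hence a locally integrable sum of countably many weights of characteristic at most $\Lambda$ again has characteristic at most $\Lambda$.

A nonzero nonnegative step function can be written, almost everywhere, as a finite sum $u=\sum_ic_i\chi_{E^i}$ with $c_i>0$ and nested sets $E^i$ as in Lemma \ref{growth}. By the Hardy--Littlewood rearrangement inequality, the $L^s$ norm of a positive combination of indicators of sets with prescribed measures is largest when the sets are nested. So $\|\sum_ic_i\chi_{E^i_t}\|_{L^s}\leq t^{1/s}\|u\|_{L^s}$. It follows that $W=\sum_ic_iW_{E^i}$ satisfies
$$W\geq u,\qquad[W]_{A_q(\R)}\leq\Lambda,\qquad\|W\|_{L^s}\leq\frac b{b-1/s}\|u\|_{L^s}.$$
Any positive $u\in L^s$ is dominated by a series of nonnegative step functions whose norms add up to at most $2\|u\|_{L^s}$. So it has a majorant $W$ with the same properties, the last constant being doubled.

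Assume that $\|\varphi\|_{L^{p'}}=1$ and apply this to $u=\varphi^{p'/s}$. Then $\varphi^{q'}W^{1-q'}\leq\varphi^{p'}$, and H\"older's inequality gives $\|f\|_{L^q(W)}^q\leq\|f\|_{L^p}^q\|W\|_{L^s}$. Hence \eqref{lineweights} holds with $L^q=2b/(b-1/s)$.
\end{proof}

\subsection{Failure at the threshold}
Take $b=1-q/p$ and let $[W]_{A_q(\R)}\leq K_b$. Apply \eqref{linearAq} to the function $|x/t|^{b^*}$ on the intervals $(-at,t)$ and $(-t,at)$, and add the results. We get
\begin{equation}\label{tested}
\int_\R\Psi(|x|/t)W(x)\dd x\geq0,\qquad\Psi(y)=\big(K_by^{qb^*}-A_*^q\big)\big(\chi_{(0,1)}(y)+\chi_{(0,a)}(y)\big).
\end{equation}
Let $\Xi(y)=-\int_0^y\Psi(z)z^{-b}\dd z$. Since $qb^*-b=b^*$, for $y\geq1$ we have
$$\Xi(y)=(1+a)(AA_*^q-K_bA_*)=0.$$
The function $\Psi$ changes sign once on $(0,1)$, from negative to positive. Therefore $\Xi>0$ on $(0,1)$, we have $\Xi(y)\lesssim y^{1-b}$ for all $y$, and $\Xi(y)\gtrsim y^{1-b}$ for $y\leq1/2$. The constants depend only on $p$ and $q$.

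Multiply \eqref{tested} by $t^{b-2}$ and integrate over $2<t<r$. By Fubini's theorem,
$$\int_\R|x|^{b-1}\,\Xi(|x|/2)\,W(x)\dd x\leq\int_\R|x|^{b-1}\,\Xi(|x|/r)\,W(x)\dd x.$$
Hence $W((-r,r))\gtrsim r^{q/p}W((-1,1))$ for $r\geq2$. The $A_q$ condition on $(-r,r)$ now gives
$$\int_{-r}^rW^{1-q'}\lesssim r^{q'/p'}\,W((-1,1))^{1-q'}.$$
Put
$$\varphi=\sum_{k\geq1}(k2^k)^{-1/p'}\chi_{(2^{k-1},2^k)},\qquad Tf=\chi_{(-1,1)}\int_\R f\varphi.$$
Since $q'>p'$, we obtain
$$\|T\|_{L^q(W)}^{q'}=W((-1,1))^{q'-1}\int_\R\varphi^{q'}W^{1-q'}\lesssim\sum_{k\geq1}k^{-q'/p'}<\infty.$$
However, $\varphi\notin L^{p'}(\R)$, so $T$ is not bounded on $L^p(\R)$. This finishes the proof of Theorem \ref{linethm}.

\section{On the origin of the formulas}
The remarks of this section are heuristic, and nothing above depends on them.

\smallskip

\emph{Step 1. The threshold.} Consider the functions $t^{-\gamma_j}$ on $(0,1)$, where $\sum_ja_j\gamma_j=1$. There is exactly one $\vec p$-system of pure powers for which all their norms diverge logarithmically. Its characteristic over the intervals $(0,t)$ is
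$$\prod_j\big(p_j'(1-\gamma_j)\big)^{-a_j/p_j'}.$$
One expects these functions to force the analogous $\vec q$-system. So we maximize the expression with $\vec q$ in place of $\vec p$, keeping the displayed one equal to $c$. The Lagrange conditions place $(\gamma_j)$ on the line through $(1/p_j)$ and $(1/q_j)$. This leads to \eqref{gammas}, \eqref{deftheta} and the value $\KK$.

\smallskip

\emph{Step 2. The Bellman function.} Theorem \ref{factor} can be read as a game. An opponent moves the martingale $x$ in $\Omega$ and prescribes the geometric mean of each increment of $H$. We choose the direction of the increment, and at the end we pay $V(H;x)$. A majorant of $V$ which is affine in $x$ is insensitive to the martingale moves. The simplest one is obtained by adding to $V$ a multiple $\beta$ of the gap $V-\nu G$ in the inequality between the means. For the power weights of Step 1, the variables of Lemma \ref{direction} take the values $z_j=1/s_j$. Requiring this point to be the worst one for us gives \eqref{young}, that is, $\beta=1/\theta$.

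\end{document}
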